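\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\gup}{g_{\uparrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Lipschitz estimates and concentration of energy for drift-diffusion equations with a pressure term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear Stokes system with dissipation $(-\Delta)^\alpha$, $\alpha\in(0,1]$, and a divergence-free drift $b$, in dimension $d\geq3$. Apart from one pair of exponents, we find all finite $p,q$ for which $b\in L^p_tC_x^{0,\beta}$ implies $\nabla u\in L^q_tL_x^\infty$. At the critical exponent $p^*=2\alpha/(2\alpha+\beta-1)$ every finite $q$ is allowed, with no monotonicity assumption on the drift. Below $p^*$ the best $q$ drops to an explicit number smaller than one. Thus the supercritical regularity that Ibdah found for the pressure-less equation does not survive the pressure. The threshold is sharp even in the weak-type scale: every non-zero smooth datum is driven to an unbounded solution by some drift obeying scale-invariant bounds. When $\alpha=1$, this drift satisfies $|b|\lesssim(|x-x_*|+\sqrt{T-t})^{-1}$ and lies in $L^\infty_tL^d_x$. A logarithmically larger drift concentrates a positive amount of energy at a point. The examples are built from exact inviscid solutions in which the pressure moves all the energy of one swirling ring into a smaller, disjoint ring.
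\end{abstract}

\section{Introduction}
\subsection{Qualitative summary of the results}
This paper concerns the linear system
\begin{equation}\label{main}
\begin{cases}
\partial_tu+(-\Delta)^\alpha u=(b\cdot\nabla)u+\nabla P,\\
\nabla\cdot u=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
on $[0,T)\times\rd$, where $\alpha\in(0,1]$ and $b$ is a given divergence-free field. The choice $b=-u$ gives the (fractional) Navier-Stokes equations. Let $\beta\in(0,1)$ satisfy $2\alpha+\beta>1$, and set
\[
g(t):=[b(t,\cdot)]_{C^{0,\beta}},\qquad \gup(t):=\sup_{s\leq t}g(s),\qquad L(t):=\|\nabla u(t,\cdot)\|_{L^\infty}.
\]
We ask what the size of $g$ says about $L$. The relevant exponents are
\[
\gamma:=\frac1{2\alpha+\beta-1},\qquad p^*:=2\alpha\gamma>1,
\]
the $L^{p^*}$ norm of $g$ being invariant under the scaling of \eqref{main}.

Ibdah \cite[Theorems 2.3 and 2.4]{Ib} proved that if $\bar g\geq1$ is a non-decreasing majorant of $g$, then
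\begin{align}
L(t)&\lesssim \bar g^{\gamma}(t)&&\text{without the pressure and the constraint on $u$},\label{ib1}\\
L(t)&\lesssim \bar g^{\gamma}(t)\exp\Big(C\int_0^t\bar g^{p^*}ds\Big)&&\text{for \eqref{main}}.\label{ib2}
\end{align}
Under certain supercritical assumptions he also showed that $\log L$ is integrable for \eqref{main}. Three questions are raised in that paper. Can the monotonicity be removed? Does the critical assumption give $L\in L^1$ when $\alpha<1/2$, where $\gamma>p^*$? Most importantly, does \eqref{ib1} hold for \eqref{main}? The last question matters because of the bound $u\in L_t^{2/3}C_x^{0,1/2}$ for the three-dimensional Navier-Stokes equations, which follows from \cite{FGT}. Up to the monotonicity issue, \eqref{ib1} would turn that bound into global regularity.

We show that the answers are yes, yes and no. The correct replacement for \eqref{ib1} is
\begin{equation}\label{introbd}
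L(t)\lesssim L(0)+(\MM g(t))^{\gamma(1+d/2)}\|u_0\|_{L^2},
\end{equation}
where $\MM$ is the maximal function in time, and the exponent $\gamma(1+d/2)$ cannot be lowered. We also find the exact time integrability of $L$. If $g\in L^{p^*}$, then $L\in L^q$ for all $q<\infty$. If $1<p<p^*$, then $g\in L^p$ gives $L\in L^q$ precisely when $q$ is at most
\begin{equation}\label{qstar}
q_*(p):=\frac{2p}{p+\gamma(d+2-2\alpha)}<\frac{4\alpha}{d+2}.
\end{equation}
If $p<1$, it gives no $L^q$ bound at all. Finally, at the borderline $g(t)\leq K(T-t)^{-1/p^*}$, we have $L\in L^1$ when $K$ is small, while $u$ itself can become unbounded when $K$ is large.

\subsection{Previous work and implications of our results}
For $\alpha=1$, Silvestre and Vicol \cite{SV} showed that \eqref{main} propagates H\"older continuity under critical assumptions on $b$. Their method does not reach the Lipschitz norm, which was treated in \cite{Ib}. More recently, Ibdah \cite{Ib26} constructed a fundamental solution for subcritical drifts and proved some supercritical H\"older bounds for $d\leq3$. He points there to the lack of $L^r$ estimates with $r\neq2$ as the main obstacle. Theorem \ref{thmatom} below shows that no $L^r$ norm with $r>2$ need stay bounded.

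For the scalar equation, supercritical drifts can destroy continuity \cite{SVZ}, but solutions remain bounded. When $\alpha=1$, they are H\"older continuous for divergence-free $b\in L_t^\infty BMO_x^{-1}$ \cite{FV,SSSZ}. The Stokes system with such scale-invariant drifts has been studied in connection with Type I singularities \cite{BS,SS}. Theorem \ref{thmtypeI} shows that the scalar theory does not extend to it, already for $b\in L_t^\infty L_x^d$.

System \eqref{main} and its inviscid version also appear under the name of passive vectors \cite{Ku,KW}. Kumar and Weber \cite{KW} observed numerically that an inviscid passive vector can concentrate on small regions. Huang \cite{Hu} showed that an atom of energy forces the pressure to concentrate. We know of no earlier construction of such an atom for \eqref{main}, or of an unbounded solution with a scale-invariant drift.

Our examples have $b\neq -u$ and do not produce singular solutions of the Navier-Stokes equations. They do limit what can be proved by treating the advecting field as given. For $d=3$, $\alpha=1$ and $\beta=1/2$ we have $q_*(2/3)=1/2$, so the route proposed in \cite{Ib} yields $L\in L^{1/2}$ and no better exponent. The preprint \cite{Ib23} announces, for the Navier-Stokes equations, bounds in every $L_t^qL_x^\infty$, $q<\infty$, in terms of the $L_t^1C_x^{0,\beta}$ semi-norm. By Theorem \ref{thmtypeI}, the corresponding statement for \eqref{main} is false. Hence such bounds cannot follow from an argument that uses the advecting field only through its incompressibility and its H\"older semi-norm.

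The upper bounds use known tools: Duhamel's formula in a frame that follows the drift (compare \cite{CMP,Si}), and local averages along trajectories, as in \cite{SV}. The plan of passing energy down a geometric sequence of scales by repeating one mechanism is familiar from Tao's averaged model \cite{Tao}. The main new ingredient is Proposition \ref{proptransfer}, which realizes such a mechanism exactly with the true transport and pressure terms.

The results are stated in \S\ref{secmain}, and \S\ref{secprel} collects standard facts. Section \ref{secloc} contains the local estimates and the transfer mechanism. The theorems are proved in \S\ref{secproofs}.

\section{Main results}\label{secmain}
\subsection{Formulation and precise statements}
Throughout, $\alpha\in(0,1]$, $\beta\in(0,1)$, $\sigma:=2\alpha+\beta-1>0$ and $T\in(0,\infty)$.

\begin{defs}
A datum is a divergence-free field $u_0\in\bigcap_kH^k(\rd)$. A drift is a smooth divergence-free field $b$ on $[0,T)\times\rd$ which is bounded, together with each of its derivatives, on $[0,T']\times\rd$ for every $T'<T$.
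\end{defs}

Each datum and drift determine a unique smooth solution on $[0,T)$. None of our constants depends on the qualitative smoothness just assumed. The following is the main result.

\begin{thm}\label{thmrange}
Let $d\geq3$ and $p,q\in(0,\infty)$.
\begin{enumerate}[label=\Alph*)]
\item Suppose $(p,q)\neq(1,q_*(1))$. The implication
\[
g\in L^p(0,T)\ \Longrightarrow\ L\in L^q(0,T)
\]
holds for all data and drifts if and only if either $p\geq p^*$, or $1\leq p<p^*$ and $q\leq q_*(p)$.
\item The implication $\gup\in L^p(0,T)\Rightarrow L\in L^q(0,T)$ holds for all data and drifts if and only if $p\geq p^*$ or $q\leq q_*(p)$.
\end{enumerate}
When one of these implications fails, it fails for every non-zero datum.
\end{thm}

Part B) concerns the class of drifts used in \cite{Ib}. Since $q_*(p)<1$ for $p<p^*$, in both classes $L\in L^1$ is guaranteed exactly when $p\geq p^*$. The positive half of the theorem comes from the next two estimates. We write $\Lambda:=(-\Delta)^{1/2}$, and
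\[
\MM f(t):=\sup_{\tau>0}\frac1\tau\int_{t-\tau}^tf(s)\,ds,
\]
where $f\geq0$ is extended by zero to negative times.

\begin{thm}\label{thmupper}
Let $d\geq2$.
\begin{enumerate}[label=\Alph*)]
\item For each $q\in[1,\infty)$ there is $\epsilon_q=\epsilon_q(d,\alpha,\beta)>0$ with the following property. If $[0,T)$ is partitioned into $N$ intervals, on each of which $\|g\|_{L^{p^*,\infty}}\leq\epsilon_q$, then
\[
\|L\|_{L^q(0,T)}\leq2^{N+1}T^{1/q}L(0).
\]
This applies if $g\in L^{p^*}$, with $N\leq1+(\|g\|_{L^{p^*}}/\epsilon_q)^{p^*}$, and if $g(t)\leq\epsilon_q(T-t)^{-1/p^*}$, with $N=1$.
\item There is $C=C(d,\alpha,\beta)$ such that, for $\nu\in\{0,\alpha\}$ and all $t\in(0,T)$,
\begin{equation}\label{pointwise}
L(t)\leq CL(0)+C\,(\MM g(t))^{\gamma(1+d/2-\nu)}\,\MM\big(\|\Lambda^\nu u\|_{L^2}\big)(t).
\end{equation}
\end{enumerate}
\end{thm}

The case $\nu=0$ of \eqref{pointwise} gives \eqref{introbd}. The smallness in part A) cannot be dropped:

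\begin{thm}\label{thmtypeI}
Let $d\geq3$, $\alpha\in(0,1]$ and $0<a<d/2$. There are constants $K,K_0,K_1,\dots$, depending only on $d,\alpha,a$, with the following property. For every datum $u_0\neq0$ and every $T>0$ there are a point $x_*$ and a drift with
\begin{equation}\label{typeI}
\operatorname{supp}b(t,\cdot)\subset B\big(x_*,K(T-t)^{\frac1{2\alpha}}\big),\qquad|\nabla^kb(t,x)|\leq K_k(T-t)^{\frac{1-k}{2\alpha}-1}\quad(k\geq0),
\end{equation}
such that, for some $c>0$ and all $t$ close to $T$,
\begin{equation}\label{growth}
\|u(t,\cdot)\|_{L^\infty}\geq c\,(T-t)^{-\frac a{2\alpha}},\qquad L(t)\geq c\,(T-t)^{-\frac{1+a}{2\alpha}}.
\end{equation}
\end{thm}

\begin{rmk}
By interpolation, \eqref{typeI} gives $\MM g(t)\leq\gup(t)\leq C(T-t)^{-1/p^*}$ for every admissible $\beta$. Thus $L\geq c(\MM g)^{\gamma(1+a)}$ near $T$, and the exponent in \eqref{introbd} is optimal. If $\alpha=1$, the drift obeys $|b|\leq C(|x-x_*|+\sqrt{T-t})^{-1}$ and lies in $L_t^\infty L_x^d\cap L_t^\infty L_x^2\cap L_t^2\dot H_x^1$. If $\alpha=1/2$ it is bounded, and if $\alpha<1/2$ it lies in $L_t^\infty C_x^{0,1-2\alpha}$.
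\end{rmk}

\begin{thm}\label{thmatom}
Let $d\geq3$. For every datum $u_0\neq0$ and every $T>0$ there are a point $x_*$, a number $c>0$ and a drift with
\[
g(t)\leq C(T-t)^{-1/p^*}\log^2\big(e+(T-t)^{-1}\big)
\]
such that $\liminf_{t\to T}\|u(t,\cdot)\|_{L^2(B(x_*,\rho))}\geq c$ for every $\rho>0$.
\end{thm}

\begin{rmk}
The periodic setting is discussed in Remark \ref{rmkper}. We do not decide the pair $(1,q_*(1))$ in Theorem \ref{thmrange} A), nor whether $L$ must be bounded when $g\in L^{p^*}$. Our counterexamples use swirl and do not cover $d=2$.
\end{rmk}

\subsection{Motivation and heuristics}
Nothing in this subsection is used in the proofs. A drift of size $g$ is dominated by dissipation below the length $\ell=g^{-\gamma}$, so one expects $L$ to be about $\ell^{-1}$ times the amplitude of $u$. Without the pressure, the maximum principle bounds the amplitude, and this gives \eqref{ib1}. With the pressure only the energy is controlled, and it permits an amplitude as large as $\ell^{-d/2}$. The question is whether the pressure can really gather energy into a ball of radius $\ell$.

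On axisymmetric fields, a purely azimuthal drift acts as a Coriolis force whose strength we may prescribe freely in space and time. It converts swirl into meridional flow and back. The swirl stays where it is, but the meridional flow is spread everywhere by the pressure. Two disjoint swirling rings can therefore trade energy. We show that the trade can be made complete and exact. Repeating it sends energy to arbitrarily small scales, and dissipation has little effect if each step is fast enough.

The exponent $q_*(p)$ comes from delivering the energy to scale $\ell$ in $N$ equal portions, each of which survives for a time $\ell^{2\alpha}$. This costs $\int g^p\approx N\ell^{2\alpha-p\sigma}$ and produces $\int L^q\approx N\ell^{2\alpha}(N^{-1/2}\ell^{-1-d/2})^q$. If $N$ is chosen to make the cost of order one, the second quantity is unbounded as $\ell\to0$ exactly when $q>q_*(p)$.

\section{Preliminaries}\label{secprel}
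We set $\theta:=1/p^*\in(0,1)$, so that $\theta-1=(\beta-1)/(2\alpha)$. We write $\|\cdot\|_r$ for the norm of $L^r(\rd)$, $\ip\cdot\cdot$ for the $L^2$ pairing, and $B_\rho$ for $B(0,\rho)$. The $C^{0,\alpha}$ semi-norm is denoted by $[\cdot]_\alpha$; it is the Lipschitz constant when $\alpha=1$. Matrices carry the operator norm. The Leray projection is $\PP=I+\nabla(-\Delta)^{-1}\nabla\cdot$, and $\Phi$ is the kernel of $(-\Delta)^{-1}$.

\subsection{Well-Posedness and Kernel Bounds}
Standard energy estimates give a unique solution of \eqref{main} in $C^1([0,T);H^k)$ for every $k$, and
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_0^t\|\Lambda^\alpha u\|_2^2\,ds=\|u_0\|_2^2.
\end{equation}
The system is invariant under orthogonal changes of coordinates, and under
\begin{equation}\label{scaling}
u\mapsto c\,u(t_0+\rho^{2\alpha}t,x_0+\rho x),\qquad b\mapsto\rho^{2\alpha-1}b(t_0+\rho^{2\alpha}t,x_0+\rho x).
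\end{equation}

Let $H_t$ and $\mathcal O_t$ be the kernels of $e^{-t\Lambda^{2\alpha}}$ and $\PP e^{-t\Lambda^{2\alpha}}$. The function $H_t$ is a probability density. For $k=1,2$,
\begin{equation}\label{kernel}
|\nabla^k\mathcal O_t(y)|\leq C\big(t^{\frac1{2\alpha}}+|y|\big)^{-d-k},\qquad|\partial_tH_t(y)|\leq C\big(t^{\frac1{2\alpha}}+|y|\big)^{-d-2\alpha}.
\end{equation}
Indeed, at $t=1$ the part of $\nabla^k\mathcal O_t$ at frequency $2^j$ is bounded by $C2^{j(d+k)}\exp(-c2^{2\alpha j})(1+2^j|y|)^{-d-3}$. One sums over $j\in\mathbb Z$ and rescales. The same argument with $2\alpha$ in place of $k$ applies to $\partial_tH_t$. Since $\int\partial_tH_t=0$, it follows that
\begin{equation}\label{timeder}
\|\partial_tH_t*f\|_\infty\leq Ct^{-1/2}[f]_\alpha.
\end{equation}
The Cauchy-Schwarz inequality on the Fourier side gives, for $\nu\in\{0,\alpha\}$,
\begin{equation}\label{smoothing}
\|\nabla H_t*f\|_\infty\leq Ct^{-\frac{1+d/2-\nu}{2\alpha}}\|\Lambda^\nu f\|_2,\qquad[\nabla H_t*f]_\alpha\leq Ct^{-\frac{1+\alpha+d/2}{2\alpha}}\|f\|_2.
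\end{equation}

\subsection{Mean Oscillation}
The following quantity is a Lipschitz constant that ignores scales below $\ell$:
\[
Y_\ell(f):=\sup_{x\in\rd}\ \sup_{\rho\geq\ell}\ \inf_{c}\ \rho^{-1-d/2}\|f-c\|_{L^2(B(x,\rho))}\leq C\|\nabla f\|_\infty.
\]
Fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Let $c$ be the mean of $f$ with respect to the weight $\chi(y/\ell)$. Comparing means on consecutive dyadic balls gives, for $\rho\geq\ell$ and $m>1$,
\begin{equation}\label{tails}
\|f-c\|_{L^2(B_\rho)}\leq C\rho^{1+d/2}Y_\ell(f),\qquad\int_{\rd}\frac{|f(y)-c|}{(\ell+|y|)^{d+m}}\,dy\leq C_m\ell^{1-m}Y_\ell(f).
\end{equation}

\section{Local Estimates and Exact Solutions}\label{secloc}
\subsection{Continuity Estimates Along Trajectories}
Let $X$ solve $X'(t)=-b(t,X(t))$. Put $\tilde u(t,y):=u(t,y+X(t))$ and $\tilde b(t,y):=b(t,y+X(t))-b(t,X(t))$. Then $\tilde u$ solves \eqref{main} with drift $\tilde b$, and
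\begin{equation}\label{frame}
|\tilde b(t,y)|\leq g(t)|y|^\beta.
\end{equation}
The first lemma adapts the method of \cite{SV}.

\begin{lem}\label{lemosc}
For $0\leq s_0<s<T$ and $\ell>0$,
\[
Y_\ell(u(s))\leq CL(s_0)\exp\Big(C\ell^{\beta-1}\int_{s_0}^sg\,dt+C\ell^{-2\alpha}(s-s_0)\Big).
\]
\end{lem}
\begin{proof}
Fix $x$ and $\rho\geq\ell$, and take the trajectory with $X(s)=x$. Let $c(t)$ be the mean of $\tilde u(t)$ with weight $\chi(y/\rho)$. Set $w:=\tilde u-c$ and $E(t):=\rho^{-d-2}\int\chi(y/\rho)|w|^2dy$. We claim that
\begin{equation}\label{Eprime}
E'\leq C\big(g\rho^{\beta-1}+\rho^{-2\alpha}\big)Y_\rho(u)^2.
\end{equation}
The right side only increases if $\rho$ is replaced by $\ell$, and $E(s_0)\leq CL(s_0)^2$. So the lemma follows by integrating \eqref{Eprime}, taking the supremum over $x$ and $\rho$, and applying Gr\"onwall's inequality.

To prove \eqref{Eprime}, rescale so that $\rho=1$ and write $Y=Y_1(u)$. Since $\int\chi w=0$,
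\[
\tfrac12E'=\int\chi w\cdot\big((\tilde b\cdot\nabla)w+\nabla\tilde P-\Lambda^{2\alpha}w\big)dy,
\]
and any constant vector may be subtracted from the bracket. The transport term equals $-\frac12\int|w|^2\tilde b\cdot\nabla\chi$, which is at most $CgY^2$. Now split $w=w^1+w^2$ with $w^1:=\chi(y/4)w$.

For the pressure, we have $-\Delta\tilde P=\partial_i\partial_j(\tilde b_iw_j)$. Write $\tilde P=P^1+P^2$ with $P^1:=\partial_i\partial_j(-\Delta)^{-1}(\tilde b_iw^1_j)$. Then $\|P^1\|_2\leq CgY$, so $P^1$ contributes $-\int P^1w\cdot\nabla\chi\leq CgY^2$. On $B_2$, by \eqref{frame} and \eqref{tails} with $m=2-\beta$,
\[
|\nabla^2P^2|\leq Cg\int_{|y|\geq4}|y|^{\beta-d-2}|w(y)|\,dy\leq CgY.
\]
After subtracting $\nabla P^2(0)$, we see that $P^2$ also contributes at most $CgY^2$.

For the dissipation, the pointwise inequality $2f\Lambda^{2\alpha}f\geq\Lambda^{2\alpha}(f^2)$ of \cite{CC} gives
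\[
-\int\chi w\cdot\Lambda^{2\alpha}w^1\leq-\frac12\int|w^1|^2\Lambda^{2\alpha}\chi\leq CY^2.
\]
On $B_2$ we have $|\nabla\Lambda^{2\alpha}w^2|\leq C\int_{|y|\geq4}|y|^{-d-1-2\alpha}|w|\,dy\leq CY$. After subtracting $\Lambda^{2\alpha}w^2(0)$, this part contributes at most $CY^2$.
\end{proof}

\begin{lem}\label{lemduh}
For $0\leq t_0<t<T$, with $\ell(s):=(t-s)^{1/(2\alpha)}$,
\[
L(t)\leq\|\nabla H_{t-t_0}*u(t_0)\|_\infty+C\int_{t_0}^t(t-s)^{\theta-1}g(s)\,Y_{\ell(s)}(u(s))\,ds.
\]
\end{lem}
\begin{proof}
Fix $x$ and take $X(t)=x$, so that $\nabla u(t,x)=\nabla\tilde u(t,0)$. Let $c(s)$ be the mean of $\tilde u(s)$ with weight $\chi(y/\ell(s))$. Write $(\tilde b\cdot\nabla)\tilde u=\partial_i(\tilde b_i(\tilde u-c))$ in Duhamel's formula and move the derivative onto the kernel. By \eqref{kernel}, \eqref{frame} and \eqref{tails}, the integrand at time $s$ is bounded by
\[
Cg(s)\int\frac{|y|^\beta\,|\tilde u(s,y)-c(s)|}{(\ell(s)+|y|)^{d+2}}\,dy\leq Cg(s)\,\ell(s)^{\beta-1}Y_{\ell(s)}(u(s)).\qedhere
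\]
\end{proof}

\subsection{Transfer of Energy Between Rings}
From now on $d\geq3$ in all constructions. Write $x=(r\cos\vartheta,r\sin\vartheta,z)$ with $z\in\mathbb R^{d-2}$, and let $e_r,e_\vartheta$ be the usual unit vectors. A function is axisymmetric if it does not depend on $\vartheta$. We look for compactly supported solutions of
\begin{equation}\label{Zeq}
\partial_tZ=(b\cdot\nabla)\PP Z.
\end{equation}
For such a solution, $\PP Z$ solves \eqref{main} without dissipation. Take
\begin{equation}\label{ansatz}
b=\Omega\,re_\vartheta,\qquad Z=v\,e_\vartheta+G\,e_r,
\end{equation}
where $\Omega,v,G$ are smooth, axisymmetric and compactly supported in $\{r>0\}$. Then $b$ and $ve_\vartheta$ are divergence-free, $\int Z\,dx=0$, and $\PP(Ge_r)$ is axisymmetric with no $e_\vartheta$ component. Set $\KK G:=e_r\cdot\PP(Ge_r)$. Since $b\cdot\nabla=\Omega\partial_\vartheta$, $\partial_\vartheta e_r=e_\vartheta$ and $\partial_\vartheta e_\vartheta=-e_r$, equation \eqref{Zeq} becomes
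\begin{equation}\label{vG}
\partial_tv=\Omega\,\KK G,\qquad\partial_tG=-\Omega\,v.
\end{equation}

Fix $\lambda>1$ and a vector $z_0\in\mathbb R^{d-2}$. Define the rings
\[
D_0:=\{1\leq r\leq2,\ |z-z_0|\leq1\},\qquad D_k:=\lambda^{-k}D_0.
\]
Choose a smooth axisymmetric $\phi_0\geq0$, supported in the interior of $D_0$, with $\|\phi_0\|_2=1$. Put $\phi_k(x):=\lambda^{kd/2}\phi_0(\lambda^kx)$ and $U_k:=\phi_ke_\vartheta$.

\begin{lem}\label{lemschr}
If $|z_0|$ is large enough in terms of $\lambda$ and $d$, then the rings $D_k$ are disjoint, and there are smooth, positive, axisymmetric functions $\psi_i$ on $D_i$, $i=0,1$, such that $G_i:=\psi_i\phi_i^2$ satisfy
\begin{equation}\label{schr}
\psi_0\,\KK G_1=-1\ \text{ on }D_0,\qquad\psi_1\,\KK G_0=-1\ \text{ on }D_1.
\end{equation}
\end{lem}
\begin{proof}
The rings are disjoint once $|z_0|+1<\lambda(|z_0|-1)$. Away from the support of an axisymmetric $G$ we have $\KK G(x)=-\int\mathsf k(x,x')G(x')\,dx'$, where $-\mathsf k$ is the average of $e_r(x)\cdot\nabla^2\Phi(x-x')e_r(x')$ over $\omega:=\vartheta-\vartheta'$. The kernel $\mathsf k$ is symmetric, and axisymmetric in each variable. With $\Phi=c_d|x|^{2-d}$, the quantity to be averaged is
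\[
c_d(d-2)\left[\frac{d\,(r-r'\cos\omega)(r\cos\omega-r')}{|x-x'|^{d+2}}-\frac{\cos\omega}{|x-x'|^d}\right].
\]
Here $|x-x'|^2=\zeta^2+r^2+r'^2-2rr'\cos\omega$ with $\zeta:=|z-z'|$. For bounded $r,r'$ and large $\zeta$, the two terms in the bracket have averages $-\frac{3d}2rr'\zeta^{-d-2}$ and $-\frac d2rr'\zeta^{-d-2}$, up to $O(\zeta^{-d-4})$. Hence
\[
\mathsf k(x,x')=2d(d-2)c_d\,rr'\zeta^{-d-2}+O(\zeta^{-d-4}).
\]
On $D_0\times D_1$ we have $r,r'\in[1/\lambda,2]$, and $\zeta\to\infty$ uniformly as $|z_0|\to\infty$. So for large $|z_0|$ the kernel is smooth and strictly positive there.

With a positive kernel, \eqref{schr} is Schr\"odinger's system, whose solvability is classical \cite{Fo}. We include a proof. Let $\mathcal C:=\{\psi\in C(D_1):\psi\geq0,\ \int\psi\phi_1^2=1\}$. For $\psi\in\mathcal C$ define
\[
\psi_0(x):=\Big(\int\mathsf k(x,x')\psi\phi_1^2\,dx'\Big)^{-1},\qquad\tilde\psi(x'):=\Big(\int\mathsf k(x,x')\psi_0\phi_0^2\,dx\Big)^{-1}.
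\]
The map $\psi\mapsto\tilde\psi/\int\tilde\psi\phi_1^2$ sends the closed convex set $\mathcal C$ continuously into a subset of $\mathcal C$ that is bounded in $C^1$. By Schauder's theorem it has a fixed point $\psi_1=c\,\tilde\psi_1$ with $c>0$. Consider $\iint\mathsf k(x,x')(\psi_0\phi_0^2)(x)(\psi_1\phi_1^2)(x')\,dx\,dx'$. Integrating first in $x'$ gives $\int\phi_0^2=1$, and integrating first in $x$ gives $c\int\phi_1^2=c$. Thus $c=1$, which is \eqref{schr}. Smoothness and axisymmetry are inherited from $\mathsf k$.
\end{proof}

We fix such a $z_0$.

\begin{prop}\label{proptransfer}
There are three smooth solutions $(b,Z)$ of \eqref{Zeq} on $[0,1]\times\rd$, of the form \eqref{ansatz} and supported in $D_0\cup D_1$, with $b=0$ for $t$ near $0$ and $1$, and with the following end states.
\begin{itemize}
\item Full move: $Z(0)=U_0$ and $Z(1)=U_1$.
\item Half move: $Z(0)=U_0$ and $Z(1)=(U_0+U_1)/\sqrt2$.
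\item Loading move: $Z(0)=Z_*$ and $Z(1)=U_0$, where $Z_*=v_*e_\vartheta+G_*e_r$ with $v_*,G_*\geq0$ and neither identically zero.
\end{itemize}
\end{prop}
\begin{proof}
Let $m_i:=\psi_i\KK G_i$ on $D_i$, and choose $M\geq1$ with $|m_0|,|m_1|\leq M$. Given functions $a_0(t),a_1(t)$, let $E_0(t),E_1(t)$ solve
\[
E_0'=2a_1a_0',\qquad E_1'=2a_0a_1'.
\]
Set $G:=a_0G_0+a_1G_1$, and on $D_i$ set
\begin{equation}\label{formula}
V_i:=\sqrt{E_i-a_i^2m_i},\qquad v:=\phi_iV_i,\qquad\Omega:=-\frac{a_i'\psi_i\phi_i}{V_i}.
\end{equation}
When $a_i$ is at rest, $V_i$ is constant in time and we take $\Omega=0$ on $D_i$. Outside $D_0\cup D_1$ we take $v=\Omega=0$. Then $\partial_tG=-\Omega v$. By \eqref{schr}, $\psi_i\KK G=a_im_i-a_{1-i}$ on $D_i$, so that
\[
\partial_tv=\phi_i\,\frac{a_i'(a_{1-i}-a_im_i)}{V_i}=\Omega\,\KK G.
\]
Thus \eqref{vG} holds, provided that \eqref{formula} defines smooth real functions. Whenever $a_0=a_1=0$ we have $Z=\sqrt{E_0}\,U_0+\sqrt{E_1}\,U_1$.

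We let $(a_0,a_1)$ run around rectangles
\[
(0,0)\to(\varepsilon_0,0)\to(\varepsilon_0,\varepsilon_1)\to(0,\varepsilon_1)\to(0,0),
\]
smoothly and resting for a while at each corner. The second side raises $E_1$ by $2\varepsilon_0\varepsilon_1$. The third side lowers $E_0$ by the same amount. The other two sides change neither.

\emph{The first loop.} Start from $(E_0,E_1)=(1,0)$. Take $\varepsilon_0^2=1/(8M)$ and $\varepsilon_1=\varepsilon_0/M$, so that $\delta:=2\varepsilon_0\varepsilon_1\leq1/4$. Throughout the loop $V_0^2\geq1-\delta-1/8>0$. On the first side, $v=\Omega=0$ in $D_1$. On the second side,
\[
V_1^2=a_1(2\varepsilon_0-a_1m_1),\qquad2\varepsilon_0-a_1m_1\geq\varepsilon_0.
\]
We parametrize this side by $a_1=\xi(t)^2$ with $\xi\geq0$ smooth. Then
\[
V_1=\xi\sqrt{2\varepsilon_0-\xi^2m_1},\qquad\Omega=-\frac{2\xi'\psi_1\phi_1}{\sqrt{2\varepsilon_0-\xi^2m_1}}\quad\text{on }D_1,
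\]
and both are smooth. On the last two sides, $V_1^2\geq\delta-M\varepsilon_1^2=\delta/2$. The loop ends at $(E_0,E_1)=(1-\delta,\delta)$.

\emph{The middle loops.} As long as $E_0,E_1\geq\delta$, a square with $M\varepsilon_0^2=M\varepsilon_1^2<\delta$ keeps both $V_i$ positive. Finitely many such squares lead from $(1-\delta,\delta)$ to $(\frac12,\frac12)$, which gives the half move. In the same way we can reach $(\delta,1-\delta)$.

\emph{The last loop.} The formulas are symmetric in the two indices. So the first loop with the indices exchanged leads from $(0,1)$ to $(\delta,1-\delta)$. Equation \eqref{Zeq} is invariant under $(t,b)\mapsto(-t,-b)$, and running this loop backwards completes the full move.

The loading move is the first side of the first loop, run backwards. It has $v_*=\phi_0\sqrt{1-\varepsilon_0^2m_0}$ and $G_*=\varepsilon_0G_0$. In each case a rescaling of time makes the duration equal to one.
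\end{proof}

\section{Proofs of Main Results}\label{secproofs}
In \S\ref{seccascade} we assemble the moves into cascades and show that viscous solutions follow them. The upper bounds are proved in \S\ref{secupper}, independently of this. The remaining subsections contain the counterexamples and the proof of Theorem \ref{thmrange}.

\subsection{The Cascade Scenario}\label{seccascade}
Fix $\kappa\in(1-\beta,2\alpha)$, and let $\lambda:=2^{1/\kappa}$ and $\ell_k:=\lambda^{-k}$. Then
\begin{equation}\label{lambda}
\lambda^{1-\beta}<2<\lambda^{2\alpha}<\lambda^{1+d/2}.
\end{equation}
Constants may now depend on $\kappa$. If $(b,Z)$ is one of the moves of Proposition \ref{proptransfer}, the pair
\[
\tau^{-1}\ell_k\,b(t/\tau,x/\ell_k),\qquad\mu\,\ell_k^{-d/2}Z(t/\tau,x/\ell_k)
\]
also solves \eqref{Zeq}. We call it a move of level $k$, duration $\tau$ and amplitude $\mu\in(0,1]$. A full move takes $\mu U_k$ to $\mu U_{k+1}$, and a half move takes it to $\mu(U_k+U_{k+1})/\sqrt2$. A move of level $k$ obeys
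\begin{equation}\label{movebd}
g\leq\frac{C\ell_k^{1-\beta}}\tau,\qquad\|b\|_{L^1_tL^2_x}\leq C\ell_k^{1+d/2},\qquad\|Z\|_1\leq C\ell_k^{d/2},\qquad\|\Lambda^\alpha Z\|_2\leq C\mu\ell_k^{-\alpha}.
\end{equation}
A constant multiple of $U_i$ with $i<k$ may be added to $Z$ without affecting \eqref{Zeq}, because $U_i$ is divergence-free and vanishes on the support of $b$.

Let $\epsilon\in(0,1)$. A \emph{descent to level $j$} consists of the loading move, with level $0$ and duration $\epsilon$, followed by full moves of levels $k=0,\dots,j-1$ and durations
\[
\tau_k:=\epsilon\,\ell_k^{2\alpha}(k+1)^{-2}.
\]
All of these have amplitude one. A \emph{cascade} is one of the following three processes; its total duration is denoted by $S$.
\begin{enumerate}[label=(\Roman*)]
\item A descent with $j=\infty$.
\item A descent to level $n$, followed by a pause of duration $\epsilon\ell_n^{2\alpha}$ during which $b=0$ and $Z=U_n$.
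\item A descent to a level $j<n$, after which $D_j$ is emptied by the following recursive rule. To empty a ring $D_k$, $k<n$, that carries $\mu U_k$, we perform a half move of amplitude $\mu$, empty $D_{k+1}$, perform a full move of amplitude $\mu/\sqrt2$, and empty $D_{k+1}$ again. These two moves have level $k$ and duration $\epsilon\ell_n^\sigma\ell_k^{1-\beta}$. To empty $D_n$ we \emph{drain} it: we set $b=0$ and decrease the coefficient of $U_n$ linearly to zero in time $\epsilon\ell_n^{2\alpha}$.
\end{enumerate}
In (III) there are $N:=2^{n-j}$ drains, each of which removes $N^{-1/2}U_n$, and $Z(S)=0$. Let $J$ be the union of the drain intervals, so that $|J|=\epsilon N\ell_n^{2\alpha}$. In all three cases $b$ is smooth on $[0,S)\times\rd$, and
\begin{equation}\label{Zf}
\partial_tZ=(b\cdot\nabla)\PP Z-f,\qquad Z(0)=Z_*.
\end{equation}
Here $f=N^{1/2}|J|^{-1}\mathbf 1_J(t)\,U_n$ in case (III), and $f=0$ otherwise.

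\begin{lem}\label{lemcascade}
There are $R$ and $C_0$, independent of $\epsilon,j,n$, such that in every cascade $b$ and $Z$ are supported in $B_R$, $\int Z\,dx=0$, and
\[
\sup_t\|Z(t)\|_1+\|b\|_{L^1_tL^2_x}\leq C_0,\qquad S+\int_0^S\|\Lambda^\alpha Z\|_2^2\,dt\leq C_0\epsilon.
\]
The emptying phase of \textup{(III)} lasts at most $C_0\epsilon N\ell_n^{2\alpha}$. All this remains true if the moves are given shorter durations.
\end{lem}
\begin{proof}
At any time $Z$ has at most one piece per level, and there are at most $2^{k+1}$ full or half moves of level $k$. The first bound thus follows from \eqref{movebd} and \eqref{lambda}. The descent and the pause contribute at most $C\epsilon\sum(k+1)^{-2}$ to the second.

The emptying phase has $2^{k-j+1}$ moves of level $k$ for $j\leq k<n$. Since $\lambda^{1-\beta}<2$ and $\sigma+1-\beta=2\alpha$, its duration, including the drains, is at most
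\[
\sum_{k=j}^n2^{k-j+1}\epsilon\,\ell_n^\sigma\ell_k^{1-\beta}\leq C\epsilon N\ell_n^{2\alpha}.
\]
This is at most $C\epsilon$, because $N\leq2^n\leq\ell_n^{-2\alpha}$. During this phase the piece of level $k$ has amplitude at most $2^{-(k-j)/2}$. Since $\lambda^{2\alpha}>2$,
\[
\|\Lambda^\alpha Z\|_2\leq C\sum_{k=j}^n2^{-(k-j)/2}\ell_k^{-\alpha}\leq CN^{-1/2}\ell_n^{-\alpha}.
\]
Multiplying the square of this bound by the duration gives $C\epsilon$.
\end{proof}

The next lemma shows that a cascade can draw energy from any solution that is nearly linear on $B_R$. Its constants do not depend on the total energy of $u$, which is what allows us to iterate it.

\begin{lem}\label{lemcomp}
There are $\epsilon,\eta,c_0,C_1>0$, with $C_0\epsilon\leq1$, such that the following holds. Let $u_0$ be a datum with $|\nabla u_0(0)|=1$ and $[\nabla u_0]_\alpha\leq\eta$. After an orthogonal change of coordinates and possibly a change of sign of $u_0$, let $u$ solve \eqref{main} with the drift of any cascade, possibly with shortened moves. Put $h(t):=H_t*u_0$ and $w:=u-h$. Then, for all times $t$ of the cascade,
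\begin{gather}
\|\nabla h(t)\|_{L^\infty(B_R)}+\|w(t)\|_2^2+\int_0^t\|\Lambda^\alpha w\|_2^2\,ds\leq C_1,\label{comp1}\\
\ip{u(t)}{Z(t)}+\int_0^t\ip uf\,ds\geq c_0.\label{comp2}
\end{gather}
\end{lem}
\begin{proof}
For a matrix $A$, averaging in $\vartheta$ gives
\[
\ip{Ax}{Z_*}=\tfrac12(A_{11}+A_{22})\int rG_*\,dx+\tfrac12(A_{21}-A_{12})\int rv_*\,dx,
\]
and both integrals are positive. Suppose that this expression vanishes for every orthogonal conjugate of $A$. The reflection $x_2\mapsto-x_2$ changes the sign of the second term only, so the two terms vanish separately in every orthonormal basis. Hence $A$ is symmetric and any two of its eigenvalues sum to zero. As $d\geq3$, this forces $A=0$. Therefore $\max_{O\in O(d)}|\ip{O^TAOx}{Z_*}|$ is a norm on matrices, and it is at least $2c_0|A|$ for some $c_0>0$. We apply this to $A=\nabla u_0(0)$ and choose the coordinates and the sign accordingly. Since $\int Z_*=0$, we obtain
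\begin{equation}\label{start}
\ip{u_0}{Z_*}\geq2c_0-C\eta.
\end{equation}

Assume $\eta\leq1$ and $C_0\epsilon\leq1$, so that $S\leq1$. By \eqref{timeder},
\begin{equation}\label{hbd}
\|\nabla\Lambda^{2\alpha}h(t)\|_\infty=\|\partial_t\nabla h(t)\|_\infty\leq C\eta\,t^{-1/2}.
\end{equation}
In particular $|\nabla h|\leq C$ on $[0,1]\times B_R$. The field $w$ vanishes initially and solves \eqref{main} with the force $(b\cdot\nabla)h$, so
\[
\frac12\frac d{dt}\|w\|_2^2+\|\Lambda^\alpha w\|_2^2\leq C\|b\|_2\|w\|_2.
\]
Together with Lemma \ref{lemcascade}, this gives \eqref{comp1} with $C_1$ independent of $\epsilon$ and $\eta$.

We have $\ip uZ=\ip u{\PP Z}$, and $b\cdot\nabla$ is skew-adjoint. Hence \eqref{main} and \eqref{Zf} give
\begin{equation}\label{duality}
\frac d{dt}\ip uZ+\ip uf=-\ip{\Lambda^{2\alpha}h}Z-\ip{\Lambda^\alpha w}{\Lambda^\alpha Z}.
\end{equation}
By \eqref{hbd} and $\int Z=0$, the first term on the right is at most $C\eta t^{-1/2}$ in absolute value. The time integral of the second is at most $(C_1C_0\epsilon)^{1/2}$ in absolute value. In view of \eqref{start}, we get \eqref{comp2} once $\eta$ and $\epsilon$ are small.
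\end{proof}

From now on $\epsilon$ and $\eta$ are fixed. We say that $u$ is \emph{nearly linear at $(t_0,x_0,\rho)$} if
\[
A:=\nabla u(t_0,x_0)\neq0\qquad\text{and}\qquad\rho^\alpha[\nabla u(t_0)]_\alpha\leq\eta|A|.
\]
In that case $(\rho|A|)^{-1}u(t_0,x_0+\rho x)$ satisfies the hypotheses of Lemma \ref{lemcomp}. To \emph{launch} a cascade at $(t_0,x_0,\rho)$ means to use on $[t_0,t_0+\rho^{2\alpha}S)$ the drift of that lemma, transformed back by \eqref{scaling} and the orthogonal map. This transformation multiplies $g$ by $\rho^{-\sigma}$ and $L$ by $|A|$.

\begin{rmk}\label{rmklaunch}
A launch is always possible shortly before $T$. Suppose $u(t_1)\neq0$ for some $t_1<T$, and keep $b=0$ from time $t_1$ until the launch. The field $H_{T-t_1}*u(t_1)$ is non-zero and lies in $L^2$, so its gradient is non-zero at some point $x_0$. By continuity, for all small $\rho$ the solution is nearly linear at $(t_0,x_0,\rho)$ for every $t_0\in[T-2\rho^{2\alpha},T)$. Moreover $|A|$ is bounded above and below independently of $\rho$ and $t_0$.
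\end{rmk}

We will also use the following consequence of $\int U_n=0$. For any smooth field $F$,
\begin{equation}\label{pair}
|\ip F{U_n}|\leq C\ell_n^{1+d/2}\|\nabla F\|_{L^\infty(B_{R\ell_n})}.
\end{equation}

\subsection{Proof of Theorem \ref{thmupper}}\label{secupper}
We may assume $u_0\neq0$. All estimates are made on $[0,T']$ with $T'<T$, where $L$ is bounded, and are uniform in $T'$.

\subsubsection{The critical case}
Lemma \ref{lemduh} with $t_0=0$ gives
\[
L(t)\leq L(0)+C\int_0^t(t-s)^{\theta-1}g(s)L(s)\,ds.
\]
By H\"older's inequality it suffices to treat large $q$, so let $1/r:=\theta+1/q<1$. We use the H\"older and Young inequalities in Lorentz spaces \cite{ON}: multiplication maps $L^{1/\theta,\infty}\times L^q$ into $L^{r,q}$, and convolution with $|t|^{\theta-1}$ maps $L^{r,q}$ into $L^q$. Let $I_1,\dots,I_N$ be the intervals in increasing order, and put $y_n:=\|L\|_{L^q(I_n\cap[0,T'])}$. If $\epsilon_q$ is small, then
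\[
y_n\leq T^{1/q}L(0)+\frac12\sum_{m\leq n}y_m.
\]
By induction $y_n\leq2^nT^{1/q}L(0)$, and summing over $n$ proves part A).

\subsubsection{The pointwise bound}
Put $W:=\MM(\|\Lambda^\nu u\|_2)$ and
\[
\Psi(t):=L(0)+(\MM g(t))^{\gamma(1+d/2-\nu)}W(t),\qquad Q:=\sup_{0<t\leq T'}\frac{L(t)}{\Psi(t)}<\infty.
\]
Fix $t$ and let $\Gamma:=\MM g(t)$. If $\Gamma=0$ then $L(t)\leq L(0)$, so assume $\Gamma>0$.

We first claim that for each $s\in(0,t)$ there is $s_0\in[0,s]$ with
\begin{equation}\label{select}
s-s_0\leq t-s\qquad\text{and}\qquad L(s_0)\leq C(1+Q)\Psi(t).
\end{equation}
If $s\leq t/2$, take $s_0=0$. Otherwise let $\tau:=t-s$ and consider points $s_0\in[s-\tau,s]$. The average of $g$ over $[s_0-\tau',s_0]$ is at most $3\Gamma$ whenever $\tau'\geq\tau$. Shorter averages involve only $g\mathbf 1_{[t-3\tau,t]}$, whose integral is at most $3\tau\Gamma$. The operator $\MM$ is of weak type $(1,1)$ with constant one. Hence $\MM g(s_0)\leq9\Gamma$ outside a set of measure at most $\tau/3$. In the same way $W(s_0)\leq9W(t)$ outside a set of measure at most $\tau/3$. At any remaining point we have $\Psi(s_0)\leq C\Psi(t)$, and \eqref{select} follows.

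Let $\tau_*:=\delta\,\Gamma^{-p^*}$ with $\delta\in(0,1)$. Suppose $0<t-s\leq2\tau_*$, and let $\ell(s)$ be as in Lemma \ref{lemduh}. Then
\[
\ell(s)^{\beta-1}\int_{s_0}^sg\leq2\Gamma(t-s)^\theta\leq4,\qquad\ell(s)^{-2\alpha}(s-s_0)\leq1.
\]
So Lemma \ref{lemosc} and \eqref{select} give $Y_{\ell(s)}(u(s))\leq C(1+Q)\Psi(t)$. A dyadic decomposition in $t-s$ gives
\[
\int_{t-2\tau_*}^t(t-s)^{\theta-1}g(s)\,ds\leq C\Gamma\tau_*^\theta=C\delta^\theta.
\]
Now apply Lemma \ref{lemduh}. If $t\leq2\tau_*$, take $t_0=0$, so that the first term is at most $L(0)$. Otherwise choose $t_0\in[t-2\tau_*,t-\tau_*]$ with $\|\Lambda^\nu u(t_0)\|_2\leq2W(t)$. Since $\tau_*^{-1/(2\alpha)}=C_\delta\Gamma^\gamma$, the first term is then at most $C_\delta\Psi(t)$ by \eqref{smoothing}. In both cases we get
\[
Q\leq C_\delta+C\delta^\theta(1+Q).
\]
Choosing $\delta$ small proves part B).\qed

\begin{rmk}
Without the pressure, and still for divergence-free $b$, the same proof applies with the first term in Lemma \ref{lemduh} estimated by the maximum principle. It gives $L(t)\leq CL(0)+C(\MM g(t))^\gamma\|u_0\|_\infty$, which is \eqref{ib1} without monotonicity. Thus the pressure costs exactly the factor $1+d/2$ in the exponent.
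\end{rmk}

\subsection{Proof of Theorem \ref{thmtypeI}}
Choose any admissible $\beta$ and $\kappa$, depending only on $\alpha$. Consider cascade (II) in the setting of Lemma \ref{lemcomp}. At the final time $\ip{u(S)}{U_n}\geq c_0$. By \eqref{pair} there is a point $\bar x\in\overline{B_R}$ with
\[
|\nabla u(S,\bar x)|\geq c_1\ell_n^{-1-d/2}.
\]
During the pause $w$ evolves without drift. So \eqref{smoothing} and \eqref{comp1} give
\[
[\nabla u(S)]_\alpha\leq[\nabla h(S)]_\alpha+[\nabla w(S)]_\alpha\leq C_2\ell_n^{-1-\alpha-d/2}.
\]
The constants $c_1$ and $C_2$ do not depend on $n$. Put $\varsigma:=(\eta c_1/C_2)^{1/\alpha}\ell_n$. Then $u$ is nearly linear at $(S,\bar x,\varsigma)$. Since $a<d/2$, we can fix $n$ so large that
\[
c_1\ell_n^{-1-d/2}\geq\varsigma^{-1-a},\qquad\varsigma^{2\alpha}\leq\tfrac12.
\]

Undoing the normalization, we have proved the following. If this cascade is launched at $(t_m,x_m,\rho_m)$, then $u$ is nearly linear at some $(t_{m+1},x_{m+1},\rho_{m+1})$ with
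\[
t_{m+1}=t_m+S\rho_m^{2\alpha},\qquad|x_{m+1}-x_m|\leq R\rho_m,\qquad\rho_{m+1}=\varsigma\rho_m,\qquad|A_{m+1}|\geq\varsigma^{-1-a}|A_m|,
\]
where $A_m:=\nabla u(t_m,x_m)$. By Remark \ref{rmklaunch}, we can begin with a small $\rho_0$ at the time $t_0:=T-S\rho_0^{2\alpha}/(1-\varsigma^{2\alpha})$, and then iterate. We get $t_m\uparrow T$, and $x_m\to x_*$ with $|x_m-x_*|\leq C\rho_m$.

On $[t_m,t_{m+1}]$ the quantity $T-t$ is comparable to $\rho_m^{2\alpha}$. On this interval the drift is a copy of one fixed smooth, compactly supported field, transformed by an isometry and rescaled by $\rho_m$. This proves \eqref{typeI}. Finally, \eqref{comp2} holds throughout each cascade, with $f=0$. Since $Z$ is supported in $B_R$, has zero mean and satisfies $\|Z\|_1\leq C_0$, it follows that
\[
\|u(t)\|_\infty\geq c\,\rho_m|A_m|,\qquad L(t)\geq c\,|A_m|,\qquad t\in[t_m,t_{m+1}].
\]
As $|A_m|\geq|A_0|(\rho_0/\rho_m)^{1+a}$, we obtain \eqref{growth}.\qed

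\subsection{Proof of Theorem \ref{thmatom}}
By Remark \ref{rmklaunch}, we can launch cascade (I) at $(T-\rho^{2\alpha}S,x_*,\rho)$ for some $x_*$ and some small $\rho$. We work in the normalized variables. During the move of level $k$, the field $Z$ is supported in $B_{R\ell_k}$ and $\|Z\|_2\leq C$. So \eqref{comp2} gives $\|u(t)\|_{L^2(B_{R\ell_k})}\geq c$, which is the asserted concentration. During the same move we have $S-t\leq C\tau_k$, and hence $k+1\leq C\log(e+(S-t)^{-1})$. By \eqref{movebd},
\[
g(t)\leq\frac{C\ell_k^{1-\beta}}{\tau_k}\leq C\tau_k^{-\theta}(k+1)^2\leq C(S-t)^{-\theta}\log^2\big(e+(S-t)^{-1}\big).
\]
Undoing the normalization completes the proof.\qed

\subsection{Proof of Theorem \ref{thmrange}}
\subsubsection{Sufficiency}
The case $p\geq p^*$ is Theorem \ref{thmupper} A). For $p<p^*$ we use \eqref{pointwise} with $\nu=\alpha$. By \eqref{energy} and the maximal theorem, $\MM(\|\Lambda^\alpha u\|_2)$ lies in $L^2(0,T)$. Moreover
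\begin{equation}\label{qform}
\frac1{q_*(p)}=\frac12+\frac{\gamma(1+d/2-\alpha)}p.
\end{equation}
H\"older's inequality therefore gives $L\in L^{q_*(p)}$ whenever $\MM g\in L^p$. This is the case if $\gup\in L^p$, since $\MM g\leq\gup$. It is also the case if $p>1$ and $g\in L^p$. If $g\in L^1$, then $\MM g\in L^{p'}(0,T)$ for every $p'<1$, which gives $L\in L^q$ for every $q<q_*(1)$.

\subsubsection{Necessity}
\begin{lem}\label{lemamp}
Let $0<p<p^*$, $q>q_*(p)$ and $\delta>0$, and suppose $u(t_1)\neq0$ for some $t_1<T$. There are $t_2\in(t_1,T)$, which may be taken arbitrarily close to $T$, and a drift supported in $(t_1,t_2)\times\rd$, such that
\[
\int_{t_1}^T\gup^p\,dt\leq\delta,\qquad\int_{t_1}^{t_2}L^q\,dt\geq\delta^{-1},\qquad u(t_2)\neq0.
\]
If $p<1$, the same holds for every $q>0$ with $g$ in place of $\gup$.
\end{lem}
\begin{proof}
Since $0<2\alpha-p\sigma<2\alpha$, we can choose $\kappa\in(1-\beta,2\alpha)$ with $\kappa>2\alpha-p\sigma$. We use cascade (III) with $n$ large and $n-j=\lfloor n(2\alpha-p\sigma)/\kappa\rfloor$. Then $N$ is comparable to $\ell_n^{p\sigma-2\alpha}$. We first work in the setting of Lemma \ref{lemcomp}.

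\emph{Size of the drift.} By \eqref{movebd}, we have $g\leq C(k+1)^2\ell_k^{-\sigma}$ at level $k$ of the descent, and $g\leq C\ell_n^{-\sigma}$ afterwards. For large $n$ this majorant is non-decreasing in time, because $n-j$ grows linearly in $n$. Extend the drift by zero up to the time $S':=S+\epsilon\ell_n^{2\alpha}\leq2$. By Lemma \ref{lemcascade},
\begin{equation}\label{cost}
\int_0^{S'}\gup^p\,dt\leq C\sum_{k\geq0}(k+1)^{2p}\ell_k^{2\alpha-p\sigma}+CN\ell_n^{2\alpha-p\sigma}\leq C,
\end{equation}
uniformly in $n$.

\emph{Size of the solution.} Let $F(t):=\ip{u(t)}{U_n}$. Since $Z(S)=0$, inequality \eqref{comp2} at $t=S$ reads
\begin{equation}\label{mom1}
\frac1{|J|}\int_JF\,dt\geq c_0N^{-1/2}.
\end{equation}
By \eqref{pair} and \eqref{comp1}, $|\ip h{U_n}|\leq C\ell_n^{1+d/2}\leq CN^{-1/2}$. Since $\alpha<d/2$, we have $\Lambda^{-\alpha}U_0\in L^2$, and so $|\ip w{U_n}|\leq C\ell_n^\alpha\|\Lambda^\alpha w\|_2$. Using \eqref{comp1} again, together with $|J|=\epsilon N\ell_n^{2\alpha}$, we find
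\begin{equation}\label{mom2}
\frac1{|J|}\int_JF^2\,dt\leq\frac CN.
\end{equation}
Let $J':=\{t\in J:F(t)\geq\frac12c_0N^{-1/2}\}$. By \eqref{mom1}, \eqref{mom2} and the Cauchy-Schwarz inequality,
\[
\tfrac12c_0N^{-1/2}\leq\frac1{|J|}\int_{J'}F\,dt\leq\Big(\frac{|J'|}{|J|}\cdot\frac CN\Big)^{1/2}.
\]
Thus $|J'|\geq c|J|$. On $J'$ we have $L\geq cN^{-1/2}\ell_n^{-1-d/2}$, by \eqref{pair}. Recalling \eqref{qform}, we conclude that
\begin{equation}\label{gain}
\int_0^SL^q\,dt\geq cN\ell_n^{2\alpha}\big(N^{-1/2}\ell_n^{-1-d/2}\big)^q\geq c\,\ell_n^{\,p\sigma(1-q/q_*(p))}.
\end{equation}
The right side tends to infinity with $n$.

\emph{Conclusion.} Launch this cascade at $(T-\rho^{2\alpha}S',x_0,\rho)$, as in Remark \ref{rmklaunch}, and let $t_2<T$ be the time at which it ends. By \eqref{cost}, $\int_{t_1}^T\gup^p\,dt\leq C\rho^{2\alpha-p\sigma}$. By \eqref{comp1},
\[
\|u(t_2)\|_2\geq\|H_{T-t_1}*u(t_1)\|_2-C|A|\rho^{1+d/2}.
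\]
We fix $\rho$ so small that the first bound is at most $\delta$ and the second is positive. The integral in \eqref{gain} is multiplied by $|A|^q\rho^{2\alpha}$, which is bounded below independently of $n$. Taking $n$ large proves the first assertion.

Now let $p<1$ and $q>0$. Choose $p'\in(0,1)$ with $q_*(p')<q$, and use the cascade just built for $p'$, with $\rho$ and $n$ chosen as above. Multiply the durations of all moves, but not those of the drains, by a small factor $\delta'$. Lemmas \ref{lemcascade} and \ref{lemcomp} still apply, so \eqref{gain} and the lower bound on $\|u(t_2)\|_2$ are unchanged. On the other hand, $\int g^p\,dt$ is multiplied by $(\delta')^{1-p}$, and can be made as small as we wish.
\end{proof}

Let $u_0\neq0$, $p<p^*$ and $q>q_*(p)$. Apply Lemma \ref{lemamp} repeatedly, with $\delta=2^{-m}$ at the $m$th step, on consecutive time intervals whose endpoints increase to $T$. The sum $b$ of the resulting drifts is a drift on $[0,T)$. Its function $\gup$ is the supremum of the corresponding functions of the summands, so $\int_0^T\gup^p\,dt\leq1$. However, $\int_0^TL^q\,dt=\infty$. This proves necessity in B). Since $g\leq\gup$, it also proves necessity in A) for $p\geq1$. For $p<1$ we iterate the last assertion of the lemma in the same way.\qed

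\begin{rmk}\label{rmkper}
The theorems also hold on the torus, with ``non-zero'' replaced by ``non-constant''. For the upper bounds one regards $u$ as a periodic function on $\rd$; the estimates \eqref{smoothing} hold with the $L^2$ norm of the torus and with constants independent of the period. The same is true of the bounds on $\Lambda^\alpha Z$ and $\Lambda^{-\alpha}U_n$, by interpolation between $\dot H^{-1}$, $L^2$ and $\dot H^1$.

In Lemma \ref{lemcomp} the normalized torus has period of order $1/\rho$. On $B_{2R}$ its Green's function differs from $\Phi$ by a smooth function whose third derivatives are $O(\rho^{d+1})$. So, with the periodic Leray projection, \eqref{Zf} acquires an error $(b\cdot\nabla)\mathcal E$ with $|\nabla\mathcal E|\leq C\rho^{d+1}$ on $B_R$. This error has zero mean, and $u(t)-h(t,0)$ is bounded in $L^2(B_R)$ by \eqref{comp1}. Its total contribution to \eqref{duality} is therefore $O(\rho^{d+1})\|b\|_{L^1_tL^2_x}$, which is absorbed by launching only at small $\rho$.
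\end{rmk}

\end{document}
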